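\documentclass[11pt]{article}

\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\title{A projector proof of the Morita classification of symplectic
  star products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\im}  {\mathrm{i}}
\newcommand{\id}  {{\mathsf{id}}}
\newcommand{\tr}  {\operatorname{tr}}
\newcommand{\Eul} {\mathsf{E}}
\newcommand{\HdR} {\mathrm{H}_{\scriptscriptstyle \mathrm{dR}}}
\newcommand{\A}   {\mathcal{A}}
\newcommand{\Cor} {\mathcal{C}}

\newtheorem{lemma} {Lemma} [section]
\newtheorem{proposition} [lemma] {Proposition}
\newtheorem{theorem} [lemma] {Theorem}
\newtheorem{corollary} [lemma] {Corollary}
\newtheorem{definition} [lemma] {Definition}
\newtheorem{remark} [lemma] {Remark}

\newenvironment{proof}{{\sc Proof:}}{{\hspace*{\fill} $\square$\\}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
    We give a short proof of the theorem of Bursztyn and Waldmann that
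    star products on a symplectic manifold are Morita equivalent exactly
    when, up to a symplectomorphism, their characteristic classes differ
    by $2\pi\im$ times an integral class. We compress the star product by
    a rank-one idempotent $P$, using the linear map
    $f \mapsto P \star f \star P$, and read off the new class from its
    definition. One matrix identity shows that the constant term moves by
    $2\pi\im$ times the Chern class of the image of $P$. A second one
    shows that no other term moves.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Deformation quantization \cite{bayen} describes quantum observables by
star products, and Morita equivalence tells when two such algebras have
the same representation theory. On a symplectic manifold $(M,\omega)$, a
star product $\star$ is determined up to equivalence by its characteristic
class $c(\star)$ \cite{nest.tsygan,deligne,bcg}, so one expects Morita
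equivalence to be visible in the relative class
$t(\star',\star) = c(\star') - c(\star)$.

Bursztyn and Waldmann \cite[Thm.~3.1 and Cor.~3.2]{bw:main} showed that it
is. Quantizing a line bundle $L$ defines a map $\Phi_L$ on equivalence
classes of star products \cite{bursztyn}, and they proved that
\begin{equation}
    \label{eq:main}
    \Phi_L([\star]) = [\star']
    \quad\Longrightarrow\quad
    t(\star',\star) = 2\pi\im\, c_1(L).
\end{equation}
They concluded that $\star$ and $\star'$ are Morita equivalent if and only
if $t(\psi^*(\star'),\star)$ is $2\pi\im$-integral for some
symplectomorphism $\psi$. The purpose of this note is to give a simpler
proof of both statements, for arbitrary $M$ and to all orders in the
formal parameter.

The proof in \cite{bw:main} builds on the deformation theory of vector
bundles \cite{bw:bundles,bursztyn}. It passes to quantum transition
functions, takes their star logarithms, and multiplies these by the
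Baker-Campbell-Hausdorff series. It then invokes the theorem of
\cite{deligne,gutt.rawnsley} that the resulting \v{C}ech cocycle
represents $t(\star',\star)$. Waldmann \cite{waldmann} obtained the shift
by $2\pi\im c_1(L)$ from Fedosov's construction, carried out for
functions, endomorphisms and sections. This route also needs the
comparison of the Fedosov class with $c(\star)$ \cite{neumaier}, and it
refers to \cite{bw:bundles,bw:main} for the necessity of the condition.
A third proof \cite{bdw} covers Poisson manifolds and rests on
Kontsevich's formality theorem.

Our argument uses none of these tools. By Morita's theorem, the algebras
to be understood are the corners cut out by idempotent matrices $P$.
Writing products in the deformed matrix algebra by juxtaposition, and
setting $\tau(f) = PfP$, we have
\begin{equation}
    \label{eq:two}
    \tau(f)\tau(g) - \tau(fg) = P[f,P][g,P]P,
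    \qquad
    P[f,\tau(g)]P = [\tau(f),\tau(g)].
\end{equation}
The class $c(\star)$ is defined by two data: the second-order term of the
commutator, and a \emph{linear} cocycle of local derivations. The first
identity in \eqref{eq:two} shows that compression adds a curvature form to
the former. The second shows that it leaves the latter unchanged. Besides
Morita's theorem and classical facts on smooth manifolds, we quote only
the definition of $c(\star)$ and the fact that it classifies star products
up to equivalence. Everything concerning quantized line bundles is proved
here.

Several ingredients have precedents. A version of $\tau$ identifies the
corner in \cite[Lem.~2.3]{bw:bundles}. The reduction of Morita equivalence
to corners and the constant term of \eqref{eq:main} are due to Bursztyn
\cite{bursztyn}, who computed the latter with contravariant connections.
The first identity in \eqref{eq:two} is familiar from Toeplitz operators,
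and the appearance of curvature under compression by a Moyal projector is
known in semiclassical analysis \cite{emmrich.weinstein,stiepan.teufel}.
Characteristic classes were computed by means of Euler derivations in
\cite{gutt.rawnsley,bnpw,neumaier}, and compressing a derivation is the
usual mechanism behind the Morita invariance of first Hochschild
cohomology. The step that appears to be new is to compress the Euler
derivations, which settles all higher orders of \eqref{eq:main} at once.

Section~\ref{sec:prelim} fixes the notation and introduces compressed star
products. In Section~\ref{sec:result} we compute their characteristic
classes and deduce the two statements. Appendix~\ref{sec:app} contains the
short proofs of two standard lemmas.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Star products, line bundles and Morita equivalence}
\label{sec:star}

Let $(M,\omega)$ be a symplectic manifold, second countable but not
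necessarily compact. Functions are complex-valued, and our signs are
$i_{X_f}\omega = df$ and $\{f,g\} = \omega(X_f,X_g) = -X_f g$. The formal
parameter is $\lambda$, and we abbreviate $\nu = \im\lambda$.

A \emph{star product} is an associative $\mathbb{C}[[\lambda]]$-bilinear
product
\[
f \star g = fg + \sum_{r=1}^\infty \nu^r C_r(f,g)
\]
on $C^\infty(M)[[\lambda]]$, with bidifferential $C_r$ and
$C_1(f,g) - C_1(g,f) = \{f,g\}$. We take $1$ to be the unit, which can
always be arranged by an equivalence. The algebras defined by $\star$ and
$\star'$ are denoted by $\A$ and $\A'$. An \emph{equivalence} is an
isomorphism $\id + \sum_{r \ge 1} \nu^r T_r$ with differential operators
$T_r$. For a symplectomorphism $\psi$, let $\psi^*(\star')$ be the star
product for which the pull-back $\psi^*$ is an isomorphism onto $\A'$.

\begin{definition}
    \label{def:bimod}
    A \emph{$(\star',\star)$-deformation} of a complex line bundle
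    $L \to M$ is an $(\A',\A)$-bimodule structure on
    $\Gamma^\infty(L)[[\lambda]]$ whose two actions are
    $\mathbb{C}[[\lambda]]$-bilinear and reduce to pointwise
    multiplication modulo $\lambda$.
\end{definition}
By definition \cite{bursztyn,bw:main}, $\Phi_L([\star]) = [\star']$ means
that there is such a deformation in which, moreover, the right action is
bidifferential and the left action identifies $\A'$ with the algebra of
$\A$-linear endomorphisms. We shall not need these two extra conditions.

As in \cite{bw:main}, Morita equivalence is understood over
$\mathbb{C}[[\lambda]]$. Morita's theorem \cite[\S 18]{lam} says that $\A$
and $\A'$ are Morita equivalent if and only if
$\A' \cong P \star M_n(\A) \star P$ as $\mathbb{C}[[\lambda]]$-algebras
for some idempotent $P \in M_n(\A)$ that is \emph{full}, i.e.\ generates
$M_n(\A)$ as a two-sided ideal.

We also use the following classical facts. Every algebra automorphism of
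$C^\infty(M)$ is the pull-back by a diffeomorphism \cite{mrcun}. The Chern
classes of line bundles form the image $\HdR^2(M,\mathbb{Z})$ of integral
cohomology in $\HdR^2(M)$. Every line bundle $L$ is, up to isomorphism,
the image of an idempotent $P_0 \in M_n(C^\infty(M))$ of rank one at each
point. The curvature $R$ of the connection $P_0 \circ d$ on $L$ satisfies
\begin{equation}
    \label{eq:curv}
    R(X,Y) = \tr\big(P_0\,(XP_0)(YP_0) - P_0\,(YP_0)(XP_0)\big),
    \qquad
    c_1(L) = \frac{\im}{2\pi}[R].
\end{equation}

\subsection{Compressed star products}
\label{sec:compress}

Let $P = P_0 + O(\lambda) \in M_n(\A)$ be an idempotent such that $P_0$
has rank one at each point, and let $L$ be the image of $P_0$. We call $P$
an \emph{idempotent over $L$}. Such idempotents exist for every $L$ and
are full (Lemma~\ref{lem:lift}). From now on juxtaposition denotes the
pointwise product, $[\cdot,\cdot]$ is the $\star$-commutator, and
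functions are regarded as scalar matrices. Set
\[
\Cor = P \star M_n(\A) \star P,
\qquad
\tau: C^\infty(M)[[\lambda]] \longrightarrow \Cor,
\quad
\tau(f) = P \star f \star P.
\]

\begin{lemma}
    \label{lem:tau}
    The map $\tau$ is bijective, and $\tau^{-1} = N \circ \tr$, where
    $N = \id + O(\lambda)$ is a series of differential operators.
\end{lemma}
\begin{proof}
    Since $\tr P_0 = 1$, the map $\tr \circ\, \tau$ is a series of
    differential operators starting with $\id$. It therefore has an
    inverse $N$ of the same form, and it remains to see that $\tr$ is
    injective on $\Cor$. If $x_k$ is the lowest nonzero coefficient of
    $x \in \Cor$, then $x_k = P_0 x_k P_0 = \tr(x_k) P_0$, because $P_0$
    has rank one. Hence $\tr x \neq 0$.
\end{proof}

We transport the product of $\Cor$ to functions by
\begin{equation}
    \label{eq:starP}
    f \star_P g = \tau^{-1}\big(\tau(f) \star \tau(g)\big).
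\end{equation}
This product is associative and bidifferential, with unit $1$. Both $\tau$
and $\tau^{-1}$ are differential, so the construction commutes with
restriction to open sets.

\begin{lemma}
    \label{lem:second}
    For $f, g \in C^\infty(M)$,
    \begin{equation}
        \label{eq:second}
        f \star_P g
        = f \star g
        + \nu^2 \tr\big(P_0\,(X_fP_0)(X_gP_0)\big) + O(\nu^3).
    \end{equation}
    In particular, $\star_P$ is a star product on $(M,\omega)$.
\end{lemma}
\begin{proof}
    Let $Q = 1 - P$. Then $P \star [f,P] = -P \star f \star Q$ and
    $[g,P] \star P = Q \star g \star P$, so
    \[
    \tau(f) \star \tau(g) - \tau(f \star g)
    = -P \star f \star Q \star g \star P
    = P \star [f,P] \star [g,P] \star P.
    \]
    Insert $[f,P] = -\nu X_f P_0 + O(\nu^2)$, and likewise for $g$. Now
    apply $\tau^{-1} = N \circ \tr$.
\end{proof}

\section{Morita equivalence in terms of characteristic classes}
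\label{sec:result}

\subsection{Deligne's characteristic class (after Gutt and Rawnsley)}
\label{sec:deligne}

We recall the definition of $c(\star)$ from \cite{deligne} and
\cite[Def.~6.3]{gutt.rawnsley}. Our signs are those of
\cite[Sect.~2]{neumaier}, which are also those of \cite{bw:main}.

An \emph{Euler derivation} of $\star$ over an open set $\mathcal{O}$ is a
$\mathbb{C}$-linear derivation of
$(C^\infty(\mathcal{O})[[\lambda]],\star)$ of the form
\begin{equation}
    \label{eq:euler}
    \Eul = \nu\partial_\nu + \xi + \sum_{r=1}^\infty \nu^r D_r,
\end{equation}
where $\xi$ is a vector field with $\mathcal{L}_\xi\omega = \omega$ and
the $D_r$ are differential operators. On a good cover
$\{\mathcal{O}_\alpha\}$ one can choose Euler derivations $\Eul_\alpha$
and functions
$d_{\alpha\beta} \in
C^\infty(\mathcal{O}_\alpha \cap \mathcal{O}_\beta)[[\lambda]]$
with
\begin{equation}
    \label{eq:dab}
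    \Eul_\alpha - \Eul_\beta = \frac{1}{\nu}\,[d_{\alpha\beta},\,\cdot\,].
\end{equation}
The sums $d_{\beta\gamma} - d_{\alpha\gamma} + d_{\alpha\beta}$ are
constants and form a \v{C}ech cocycle. Its class
$d(\star) \in \HdR^2(M)[[\lambda]]$ is independent of all choices.

Next, $B_\star(f,g) = C_2(f,g) - C_2(g,f)$ is a Chevalley $2$-cocycle of
the Poisson algebra. Let $B \mapsto B^\sharp$ be the linear map that
assigns to such a cocycle the de~Rham component of its class. All we need
to know about this map is that it sends $(f,g) \mapsto \rho(X_f,X_g)$ to
$[\rho]$ for every closed two-form $\rho$.

\begin{definition}
    \label{def:class}
    The \emph{characteristic class}
    $c(\star) = [\omega]/\nu + \sum_{r \ge 0} \nu^r c^{(r)}(\star)$, with
    $c^{(r)}(\star) \in \HdR^2(M)$, is determined by
    \begin{equation}
        \label{eq:class}
        c^{(0)}(\star) = -B_\star^\sharp,
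        \qquad
        \nu^2 \partial_\nu c(\star) = d(\star).
    \end{equation}
    The \emph{relative class} is $t(\star',\star) = c(\star') - c(\star)$.
\end{definition}
The classification theorem \cite{deligne},
\cite[Thm.~6.4]{gutt.rawnsley} states that $\star$ and $\star'$ are
equivalent if and only if $c(\star) = c(\star')$.

\subsection{The characteristic class of a compressed star product}
\label{sec:shift}

\begin{proposition}
    \label{prop:shift}
    If $P$ is an idempotent over $L$, then
    $c(\star_P) = c(\star) + 2\pi\im\, c_1(L)$.
\end{proposition}
\begin{proof}
    Antisymmetrizing \eqref{eq:second} and using \eqref{eq:curv}, we get
    $B_{\star_P}(f,g) = B_\star(f,g) + R(X_f,X_g)$. Hence
    \[
    c^{(0)}(\star_P) - c^{(0)}(\star) = -[R] = 2\pi\im\, c_1(L).
    \]
    By \eqref{eq:class}, it remains to prove that $d(\star_P) = d(\star)$.

    Let $\Eul$ be an Euler derivation of $\star$ over an open set, acting
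    entrywise on matrices. Elements $x$ of the corner satisfy
    $P \star x = x = x \star P$, so $x \mapsto P \star \Eul(x) \star P$ is
    a derivation of the corner. Therefore
    \[
    \Eul' f = \tau^{-1}\big(P \star \Eul(\tau(f)) \star P\big)
    \]
    defines a derivation of $\star_P$. The Leibniz rule gives
    \[
    \tau(\Eul' f - \Eul f)
    = P \star \Eul(P) \star f \star P + P \star f \star \Eul(P) \star P.
    \]
    The right-hand side is a series of differential operators applied to
    $f$. It vanishes modulo $\nu$, because $f$ is central modulo $\nu$ and
    $P \star \Eul(P) \star P = 0$, as one sees by applying $\Eul$ to
    $P \star P = P$. Thus $\Eul'$ again has the form \eqref{eq:euler}.

    Now take $\Eul_\alpha$ and $d_{\alpha\beta}$ as in \eqref{eq:dab}.
    Since
    $P \star [d_{\alpha\beta},\tau(f)] \star P
    = [\tau(d_{\alpha\beta}),\tau(f)]$,
    we have
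    \[
    (\Eul'_\alpha - \Eul'_\beta) f
    = \frac{1}{\nu}
    \big(d_{\alpha\beta} \star_P f - f \star_P d_{\alpha\beta}\big).
    \]
    So the \emph{same} functions $d_{\alpha\beta}$ serve for $\star$ and
    for $\star_P$, and $d(\star_P) = d(\star)$.
\end{proof}

\subsection{The Morita classification}
\label{sec:classification}

To obtain the two statements of the introduction, we only have to
recognize the star product $\star'$ in each of them as a compression.

\begin{theorem}
    \label{thm:main}
    If a line bundle $L \to M$ admits a $(\star',\star)$-deformation, in
    particular if $\Phi_L([\star]) = [\star']$, then
    $t(\star',\star) = 2\pi\im\, c_1(L)$.
\end{theorem}
\begin{proof}
    Denote the left and right actions by $\bullet'$ and $\bullet$. Choose
    an idempotent $P$ over $L$, and let
    $s_1,\ldots,s_n \in \Gamma^\infty(L)$ be the columns of $P_0$. The map
    \[
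    F: P \star \A^n \longrightarrow \Gamma^\infty(L)[[\lambda]],
    \qquad
    F(v) = \sum_j s_j \bullet v^j,
    \]
    is right $\A$-linear. The lowest nonzero coefficient $v_k$ of $v$
    satisfies $P_0 v_k = v_k$, so $F(v)$ and $v$ have the same leading
    term, and $F$ is injective. It is surjective because
    $s \mapsto F(P \star s)$ has the form $\id + O(\lambda)$ on
    $\Gamma^\infty(L)[[\lambda]]$.

    The $\A$-linear endomorphisms of $P \star \A^n$ are the left
    multiplications by elements of $\Cor$. Hence the equation
    \[
    f \bullet' F(v) = F\big(\tau(Tf) \star v\big)
    \]
    defines a $\mathbb{C}[[\lambda]]$-algebra homomorphism $T$ from
    $\star'$ to $\star_P$, and reducing it modulo $\lambda$ shows that
    $T = \id + O(\lambda)$. By Lemma~\ref{lem:diff}, $T$ is an
    equivalence. Now apply Proposition~\ref{prop:shift}.
\end{proof}

\begin{theorem}
    \label{thm:morita}
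    Star products $\star$ and $\star'$ on $(M,\omega)$ are Morita
    equivalent if and only if
    \begin{equation}
        \label{eq:criterion}
        t(\psi^*(\star'),\star) \in 2\pi\im\, \HdR^2(M,\mathbb{Z})
    \end{equation}
    for some symplectomorphism $\psi$ of $M$.
\end{theorem}
\begin{proof}
    Assume \eqref{eq:criterion}. Write the relative class as
    $2\pi\im c_1(L)$ and choose an idempotent $P$ over $L$. By
    Proposition~\ref{prop:shift}, $\psi^*(\star')$ and $\star_P$ have the
    same class, so they are equivalent. Hence $\A'$ is isomorphic to the
    corner $\Cor$ of the full idempotent $P$.

    Conversely, suppose that $\A' \cong P \star M_n(\A) \star P$ for a
    full idempotent $P = P_0 + O(\lambda)$, and let $x \in M$. Fullness
    gives $P_0(x) \neq 0$. Commutators in $\A'$ are divisible by
    $\lambda$, so the same holds in the corner, and
    $P_0(x) M_n(\mathbb{C}) P_0(x)$ is commutative. Thus $P_0(x)$ has rank
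    one, and $P$ is an idempotent over a line bundle $L$.

    We obtain an isomorphism $S = S_0 + O(\lambda)$ from $\star_P$ to
    $\star'$. Its leading term is an automorphism of $C^\infty(M)$, so
    $S_0 = \psi^*$ for a diffeomorphism $\psi$. Comparing commutators in
    first order shows that $\psi$ preserves the Poisson bracket, and hence
    $\omega$. Then $(\psi^*)^{-1} \circ S = \id + O(\lambda)$ is an
    isomorphism from $\star_P$ to $\psi^*(\star')$. It is an equivalence
    by Lemma~\ref{lem:diff}, and Proposition~\ref{prop:shift} gives
    $t(\psi^*(\star'),\star) = 2\pi\im c_1(L)$.
\end{proof}

\begin{remark}
    The existence of $\Phi_L$ was not used above, and it can be recovered
    as well. Repeating the proof of Lemma~\ref{lem:tau}, with pointwise
    multiplication by $P_0$ in place of the trace, shows that
    $s \mapsto P \star s$ is a bijection
    $\Gamma^\infty(L)[[\lambda]] \to P \star \A^n$ with differential
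    inverse. It turns the $(\Cor,\A)$-bimodule $P \star \A^n$ into a
    bidifferential $(\star_P,\star)$-deformation of $L$. Hence
    $\Phi_L([\star]) = [\star_P]$, and on characteristic classes $\Phi_L$
    is the translation by $2\pi\im c_1(L)$.
\end{remark}

\appendix

\section{Idempotents and equivalence transformations}
\label{sec:app}

The following two lemmas are well known; see \cite{fedosov,bw:bundles} for
the first and \cite{gutt.rawnsley} for the second.

\begin{lemma}
    \label{lem:lift}
    Every idempotent $P_0 \in M_n(C^\infty(M))$ is the classical limit of
    an idempotent $P \in M_n(\A)$. If $P_0$ has rank one at each point,
    every such $P$ is full.
\end{lemma}
\begin{proof}
    All products are taken in $M_n(\A)$. If $e = p^2 - p = O(\lambda^k)$
    with $k \ge 1$, then $\tilde{p} = p + e(1 - 2p)$ agrees with $p$
    modulo $\lambda^k$ and satisfies
    $\tilde{p}^2 - \tilde{p} = 4e^3 - 3e^2 = O(\lambda^{2k})$. Starting
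    from $p = P_0$, the iteration converges $\lambda$-adically to an
    idempotent $P$. In the rank-one case, with matrix units $e_{ij}$, the
    ideal generated by $P$ contains the invertible element
    $\sum_{i,j} e_{ij} P e_{ji} = \tr P = 1 + O(\lambda)$.
\end{proof}

\begin{lemma}
    \label{lem:diff}
    A $\mathbb{C}[[\lambda]]$-algebra homomorphism
    $T = \id + \sum_{r \ge 1} \nu^r T_r$ between two star products is an
    equivalence.
\end{lemma}
\begin{proof}
    Clearly $T$ is invertible. Suppose that $T_1,\ldots,T_{r-1}$ are
    differential. In order $\nu^r$, multiplicativity of $T$ reads
    \[
    T_r(fg) - f\,T_r(g) = T_r(f)\,g + K(f,g),
    \]
    where $K$ is built from $T_1,\ldots,T_{r-1}$ and the cochains of the
    two star products. So $K$ is bidifferential, say of order at most $m$.
    The commutator of $T_r$ with multiplication by any function $f$ is
    therefore a differential operator of order at most $m$. This means
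    that $T_r$ is a differential operator of order at most $m+1$.
\end{proof}

\end{document}
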